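\documentclass[10pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=3cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem*{definition}{Definition}
\newtheorem*{remark}{Remark}

\newcommand{\R}{\mathbf R}
\newcommand{\C}{\mathbf C}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\Id}{\mathrm{Id}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\begin{center}
{\Large\textbf{A short proof of spectral concentration\\[2pt]
for the vectorial damped wave equation}}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\bigskip

\begin{abstract}
G.~Klein showed that almost all eigenfrequencies of a wave equation with
matrix-valued damping lie close to the band given by the extreme Lyapunov
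exponents of the damping cocycle. This extends a theorem of J.~Sj\"ostrand on
scalar damping. We give a short proof of Klein's theorem. The approximate
resolvent, the Fredholm determinant and the counting of zeros are replaced by
two elementary inequalities on the span of the exceptional generalized
eigenvectors.
\end{abstract}

\section{Introduction}

\subsection{Setting}

Throughout, $(M,g)$ is a smooth closed connected Riemannian manifold of
dimension $d$, with Laplacian $\Delta\le 0$, and $a$ is a smooth field of
Hermitian $n\times n$ matrices on $M$, with no condition on its sign. The
vectorial damped wave equation
\[
(\partial_t^2-\Delta+2a(x)\partial_t)u=0
\]
is generated on $H^1(M)^n\oplus L^2(M)^n$ by
\[
A_a=\begin{pmatrix}0&\Id_n\\ \Delta&-2a\end{pmatrix},
\qquad\text{with domain } H^2(M)^n\oplus H^1(M)^n .
\]
This operator has compact resolvent. We call $\tau\in\C$ an
\emph{eigenfrequency} if $i\tau$ is an eigenvalue of $A_a$, that is, if
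$-\Delta-\tau^2+2i\tau a$ has a non-zero kernel. Eigenfrequencies are always
counted with algebraic multiplicity.

\subsection{Results}

The real parts of the eigenfrequencies obey Weyl's law with remainder
$\mathcal O(\lambda^{d-1})$; see Markus and Matsaev \cite{MM} and Sj\"ostrand
\cite{Sj} for $n=1$, and Klein \cite{Kl} for systems. The imaginary parts are
governed by the damping along geodesics. Let $\phi_t(x_0,\xi_0)=(x_t,\xi_t)$ be
the unit speed geodesic flow on the cosphere bundle $S^*M$, and let $\mu$ be the
Liouville probability measure.\footnote{Unit speed is the normalization used in
the proof in \cite{Kl}. See Appendix~\ref{app:speed} for a misprint on this
point in the introduction of that paper.}

\begin{definition}
The damping cocycle $G_t:S^*M\to GL_n(\C)$, $t\in\R$, is given by
\begin{equation}\label{eq:G}
\partial_tG_t(x_0,\xi_0)=-a(x_t)\,G_t(x_0,\xi_0),\qquad G_0=\Id_n .
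\end{equation}
\end{definition}

We have $G_{t+s}=(G_t\circ\phi_s)\,G_s$. By the subadditive ergodic theorem
\cite{Ki}, the extreme Lyapunov exponents
\begin{equation}\label{eq:lyap}
\lambda_1=\lim_{t\to+\infty}\frac1t\log\|G_t^{-1}\|^{-1},\qquad
\lambda_n=\lim_{t\to+\infty}\frac1t\log\|G_t\|
\end{equation}
exist $\mu$-almost everywhere. Put $\Lambda^-=\operatorname{ess\,inf}\lambda_1$
and $\Lambda^+=\operatorname{ess\,sup}\lambda_n$. Our purpose is to give a new
proof of the following result.

\begin{theorem}[{Klein \cite[Theorem 1.3]{Kl}}]\label{th:main}
Let $\varepsilon>0$. As $\lambda\to+\infty$,
\[
\#\bigl\{\text{eigenfrequencies }\tau:\ \re\tau\in[\lambda,\lambda+1],\
\im\tau\notin(-\Lambda^+-\varepsilon,\,-\Lambda^-+\varepsilon)\bigr\}
=o(\lambda^{d-1}).
\]
\end{theorem}

The case $n=1$ is due to Sj\"ostrand \cite{Sj}. It was made quantitative for
Anosov geodesic flows by Anantharaman \cite{An} and Gong \cite{Go}. These works
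average the damping by a conjugation, make a trace class perturbation, and count
the zeros of a determinant. For general $n$, the only proof we know of is
Klein's \cite{KlT,Kl}. He builds a holomorphic approximate resolvent from three
microlocal pieces, using anti-Wick quantization and a high order expansion for
the propagation of coherent states. He then bounds a Fredholm determinant from
above and below and applies Jensen's formula after a conformal mapping.

None of these constructions is needed below. We work with the \emph{orthogonal}
projector onto the generalized eigenspaces to be counted, and test it against the
logarithm of the modulus of the propagator. The only microlocal facts we quote
are the principal symbol calculus, Egorov's theorem and the smoothed local Weyl
law, the last two for the scalar undamped Laplacian. All three are also used in
\cite{Kl}, in semiclassical form.

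The closest earlier argument is that of Schenck \cite{Sc} for damped quantum maps
$\mathcal M$ of the torus. He obtains the analogue of Sj\"ostrand's theorem by
comparing, through Weyl's inequalities, the eigenvalues of $\mathcal M$ with
those of $(\mathcal M^{*k}\mathcal M^k)^{1/2k}$. We borrow this idea. A quantum
map acts on a finite-dimensional space, whereas for the wave equation one must
also localize in frequency, to a window whose length does not grow with the
propagation time. Lemma~\ref{lem:loc} provides this localization, and its
combination with Lemma~\ref{lem:log} is what we believe to be new.

\subsection{Plan of the article}

In Section~\ref{sec:theorem} we pass to a first order system, prove the two
inequalities, and deduce Theorem~\ref{th:main} from them and from
Proposition~\ref{prop:weyl}. That proposition is a fixed time estimate for
self-adjoint operators and is proved in Section~\ref{sec:prop}.
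Appendix~\ref{app:tools} states the three classical facts we quote.
Appendix~\ref{app:speed}, which the proof does not use, concerns the speed of the
flow.

\section{Proof of Theorem \ref{th:main}}\label{sec:theorem}

We begin with the usual splitting into half-waves. Let $P=(1-\Delta)^{1/2}$ and
\[
J(u_0,u_1)=(v_+,v_-),\qquad v_\pm=u_1+(a\pm iP)u_0 .
\]
Since $u_0=(2iP)^{-1}(v_+-v_-)$, the map $J$ is an isomorphism from
$H^1(M)^n\oplus L^2(M)^n$ onto $\mathcal H=L^2(M)^{2n}$, and it sends the domain
of $A_a$ onto $H^1(M)^{2n}$. The two components of $JA_a(u_0,u_1)$ are
\[
\Delta u_0+(\pm iP-a)u_1=(\pm iP-a)v_\pm+\bigl(1+a^2\mp i[P,a]\bigr)u_0 .
\]
On $L^2$ the operator $[P,a]$ is bounded and $P^{-1}$ is compact. Hence
\begin{equation}\label{eq:A}
A:=JA_aJ^{-1}=iD+B,\qquad D=P\oplus(-P),\qquad B=-(a\oplus a)+K,
\end{equation}
with $D$ self-adjoint and $K$ compact. Put $b=\|B\|$ and $U_t=e^{tA}$. Then
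$\|U_t\|\le e^{b|t|}$ for all $t\in\R$, and every eigenfrequency satisfies
$|\im\tau|\le b$.

\begin{definition}
For $t\neq0$ and $\lambda,R>0$, set
\[
L_t=\frac1{2t}\log(U_t^*U_t),\qquad
\ell_t=\frac1{2t}\log(G_t^*G_t),\qquad
\Theta_{\lambda,R}=\mathbf 1_{[\lambda-R,\lambda+R]}(D).
\]
\end{definition}

Since $e^{-2b|t|}\le U_t^*U_t\le e^{2b|t|}$, the operator $L_t$ is self-adjoint
and $\|L_t\|\le b$ for every $t\ne0$. It is controlled by the matrix $\ell_t$
through the following estimate, proved in Section~\ref{sec:prop}. Here
$\|\cdot\|_\HS$ is the Hilbert--Schmidt norm.

\begin{proposition}\label{prop:weyl}
For each $R>0$ there is a constant $C_R$ such that, for every $t\ne0$ and every
continuous $f:\R\to\R$,
\[
\limsup_{\lambda\to+\infty}\ \lambda^{1-d}\,\|f(L_t)\Theta_{\lambda,R}\|_\HS^2
\le C_R\int_{S^*M}\|f(\ell_{|t|})\|_\HS^2\,d\mu .
\]
\end{proposition}

Take any set of eigenfrequencies with real parts in $[\lambda,\lambda+1]$. It is
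finite; list it with multiplicity as $\tau_1,\dots,\tau_N$ and put
$\gamma_j=-\im\tau_j$. Let $E\subset H^1(M)^{2n}$ be the sum of the corresponding
generalized eigenspaces of $A$, and let $\Pi$ be the orthogonal projector of
$\mathcal H$ onto $E$. The space $E$ has dimension $N$ and is invariant under $A$
and $U_t$. The first lemma says that, on average, $E$ consists of frequencies
$\lambda+\mathcal O(1)$, however far from orthogonal the eigenvectors may be.

\begin{lemma}\label{lem:loc}
We have $\|(D-\lambda)\Pi\|_\HS\le(3b+1)\sqrt N$. Consequently
\[
\|(\Id-\Theta_{\lambda,R})\Pi\|_\HS\le\frac{3b+1}{R}\sqrt N .
\]
\end{lemma}

\begin{proof}
Let $Z=(A-i\lambda)|_E$ and $X=(Z+Z^*)/2$, the adjoint being taken in $E$. For
$v\in E$ we have $\langle Xv,v\rangle=\re\langle Bv,v\rangle$, so $\|X\|\le b$.
The eigenvalues of $Z$ are the $i(\tau_j-\lambda)$. Expanding $\Tr X^2$ gives
\[
\|Z\|_\HS^2=2\Tr X^2-\re\Tr Z^2
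\le 2b^2N+\sum_{j=1}^N\re\bigl[(\tau_j-\lambda)^2\bigr]\le(2b^2+1)N .
\]
On $E$ we have $i(D-\lambda)=Z-B$, and $\|B\Pi\|_\HS\le b\sqrt N$. This proves
the first bound. The second follows because
$\|(\Id-\Theta_{\lambda,R})v\|\le R^{-1}\|(D-\lambda)v\|$.
\end{proof}

The second lemma compares the growth rates $\gamma_j$ with $L_t$. Its proof is
Peierls' convexity argument \cite{Pe}, just as the trace computation above is a
variant of Schur's \cite{Schur}.

\begin{lemma}\label{lem:log}
For every $t\neq0$, of either sign, $\ t\,\Tr(\Pi L_t)\le t\sum_{j=1}^N\gamma_j$.
\end{lemma}

\begin{proof}
By the singular value decomposition, $E$ has an orthonormal basis $(e_j)$ such
that the vectors $U_te_j$ are pairwise orthogonal. The eigenvalues of $U_t|_E$
are the $e^{it\tau_j}$, so
\[
t\sum_j\gamma_j=\log\bigl|\det(U_t|_E)\bigr|
=\frac12\sum_j\log\langle U_t^*U_te_j,e_j\rangle
\ge\frac12\sum_j\langle\log(U_t^*U_t)e_j,e_j\rangle=t\,\Tr(\Pi L_t).
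\]
The inequality is the concavity of the logarithm, applied to the spectral
probability measure of $U_t^*U_t$ in the unit vector $e_j$.
\end{proof}

We can now prove the theorem. Let
\[
f(s)=\operatorname{dist}\bigl(s,[\Lambda^-,\Lambda^+]\bigr),\qquad
m=\max_{[-b,b]}f,
\]
so that $\|f(L_t)\|\le m$ for all $t\ne0$. Fix $R>0$ with
$m(3b+1)/R\le\varepsilon/2$. Note that $R$ depends neither on $t$ nor on
$\lambda$.

The eigenfrequencies to be counted form two families, and we apply the lemmas to
each family separately.
\begin{itemize}
\item For the family where $\gamma_j\le\Lambda^--\varepsilon$, take any $t>0$.
Lemma~\ref{lem:log} gives $\Tr(\Pi L_t)\le N(\Lambda^--\varepsilon)$, and we have
$f(L_t)\ge\Lambda^--L_t$.
\item For the family where $\gamma_j\ge\Lambda^++\varepsilon$, take any $t<0$.
Lemma~\ref{lem:log} gives $\Tr(\Pi L_t)\ge N(\Lambda^++\varepsilon)$, and we have
$f(L_t)\ge L_t-\Lambda^+$.
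\end{itemize}
In both cases $\varepsilon N\le\Tr(\Pi f(L_t))\le\sqrt N\,\|f(L_t)\Pi\|_\HS$, the
last step by the Cauchy--Schwarz inequality. Lemma~\ref{lem:loc} then yields
\[
\varepsilon\sqrt N
\le\|f(L_t)\Theta_{\lambda,R}\|_\HS+m\,\|(\Id-\Theta_{\lambda,R})\Pi\|_\HS
\le\|f(L_t)\Theta_{\lambda,R}\|_\HS+\frac\varepsilon2\sqrt N .
\]
By Proposition~\ref{prop:weyl}, the size $N=N(\lambda)$ of either family
therefore satisfies, for every $T=|t|>0$,
\begin{equation}\label{eq:final}
\limsup_{\lambda\to+\infty}\ \lambda^{1-d}N(\lambda)
\le\frac{4C_R}{\varepsilon^2}\int_{S^*M}\|f(\ell_T)\|_\HS^2\,d\mu .
\end{equation}
The smallest and largest eigenvalues of $\ell_T$ are
$\frac1T\log\|G_T^{-1}\|^{-1}$ and $\frac1T\log\|G_T\|$. By \eqref{eq:G} they are
bounded in modulus by $\sup_M\|a\|$. By \eqref{eq:lyap} they converge almost
everywhere to points of $[\Lambda^-,\Lambda^+]$ as $T\to+\infty$. Thus
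$f(\ell_T)$ is uniformly bounded and tends to $0$ almost everywhere. By dominated
convergence the right side of \eqref{eq:final} tends to $0$, so
$N(\lambda)=o(\lambda^{d-1})$. \qed

\section{Proof of Proposition \ref{prop:weyl}}\label{sec:prop}

\subsection{Idea of the proof}

Since $t$ is fixed, only principal symbols matter. Let $\Psi^0$ be the algebra of
$2n\times2n$ matrices of classical pseudodifferential operators of order $0$ on
$M$, and let $\mathscr A$ be its norm closure in $\mathcal L(\mathcal H)$. An
operator $Q\in\mathscr A$ has a continuous principal symbol $\sigma(Q)$ on $S^*M$
(Theorem~\ref{th:calculus}). We show that $f(L_t)$ lies in $\mathscr A$, compute
its symbol, and apply the local Weyl law.

\subsection{The symbol of $f(L_t)$}

Write $\iota(x,\xi)=(x,-\xi)$. We factor the undamped propagator out of the
damped one, as is done in \cite{No} and \cite[Lemma 3.2]{Kl}. We need this only
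modulo compact operators, where it reduces to an ordinary differential equation.

\begin{lemma}\label{lem:symbol}
For $t\ne0$ and $f$ continuous, $f(L_t)\in\mathscr A$ and
$\sigma(f(L_t))=f(\ell_t\circ\iota)\oplus f(\ell_t)$.
\end{lemma}

\begin{proof}
By \eqref{eq:A} and Duhamel's formula, $W_t=e^{-itD}U_t$ is the unique strongly
continuous solution of
\begin{equation}\label{eq:W}
W_t=\Id+\int_0^tB_sW_s\,ds,\qquad
B_s=-\bigl(e^{-isP}ae^{isP}\oplus e^{isP}ae^{-isP}\bigr)+e^{-isD}Ke^{isD}.
\end{equation}
The map $s\mapsto B_s$ is norm continuous, because $[P,a]$ is bounded and $K$ is
compact. By Theorem~\ref{th:egorov}, applied to each entry of $a$, the operator
$B_s$ lies in $\mathscr A$ and its symbol at $(x_0,\xi_0)$ is
$-\bigl(a(x_{-s})\oplus a(x_s)\bigr)$. The Picard iteration for \eqref{eq:W} thus
converges in the Banach algebra $\mathscr A$, so $W_t\in\mathscr A$. Now apply
$\sigma$ to \eqref{eq:W}. The geodesic issued from $\iota(x_0,\xi_0)$ is
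$s\mapsto x_{-s}$, so comparison with \eqref{eq:G} gives
\[
\sigma(W_t)=(G_t\circ\iota)\oplus G_t .
\]
As $U_t^*U_t=W_t^*W_t$, for every polynomial $F$ the operator $F(U_t^*U_t)$ lies
in $\mathscr A$ and has symbol $\bigl(F(G_t^*G_t)\circ\iota\bigr)\oplus
F(G_t^*G_t)$. To conclude, let $F$ tend to $r\mapsto f(\frac1{2t}\log r)$
uniformly on a compact subinterval of $(0,\infty)$ containing the spectra of
$U_t^*U_t$ and of all the matrices $G_t^*G_t(x,\xi)$.
\end{proof}

\subsection{End of the proof of Proposition \ref{prop:weyl}}

We claim that there is a constant $c_R$ such that, for all $Q\in\mathscr A$,
\begin{equation}\label{eq:window}
\limsup_{\lambda\to+\infty}\ \lambda^{1-d}\|Q\Theta_{\lambda,R}\|_\HS^2
\le c_R\int_{S^*M}\|\sigma(Q)\|_\HS^2\,d\mu .
\end{equation}
We use the notation of Theorem~\ref{th:localweyl}. Choose a Schwartz function
$\rho\ge\mathbf 1_{[-R,R]}$ with $\hat\rho$ supported in $(-\delta,\delta)$. For
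instance, dilate a non-negative Schwartz function that equals $2$ at the origin
and has compactly supported Fourier transform.

Suppose first that $Q=(Q_{pq})\in\Psi^0$. The scalar operator
$Y=\sum_{p,q}Q_{pq}^*Q_{pq}$ is non-negative and has symbol
$\|\sigma(Q)\|_\HS^2$. For $\lambda>R$, we get an orthonormal basis of the range
of $\Theta_{\lambda,R}$ by placing each $\varphi_k$ with $|\nu_k-\lambda|\le R$
in each of the first $n$ components. Hence
\[
\|Q\Theta_{\lambda,R}\|_\HS^2
\le\sum_k\rho(\lambda-\nu_k)\langle Y\varphi_k,\varphi_k\rangle ,
\]
and Theorem~\ref{th:localweyl} gives \eqref{eq:window} with $c_R=c\int\rho$. The
case $Q=\Id$ shows that $\|\Theta_{\lambda,R}\|_\HS^2=\mathcal O(\lambda^{d-1})$.
Since
$\|(Q-Q')\Theta_{\lambda,R}\|_\HS\le\|Q-Q'\|\,\|\Theta_{\lambda,R}\|_\HS$, both
sides of \eqref{eq:window} are continuous in $Q$ for the operator norm. The claim
follows by density.

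Take $Q=f(L_t)$. By Lemma~\ref{lem:symbol}, and because $\iota$ preserves $\mu$,
the right side of \eqref{eq:window} equals $2c_R\int\|f(\ell_t)\|_\HS^2\,d\mu$.
This integral is even in $t$. Indeed $G_{-t}=(G_t\circ\phi_{-t})^{-1}$, and
inverting a matrix inverts its singular values, so $\ell_{-t}$ has the same
eigenvalues as $\ell_t\circ\phi_{-t}$; moreover $\phi_{-t}$ preserves $\mu$.
Proposition~\ref{prop:weyl} therefore holds with $C_R=2c_R$. \qed

\appendix

\section{Three classical facts}\label{app:tools}

None of the statements below involves the damping. By Seeley's theorem \cite{Se},
$P=(1-\Delta)^{1/2}$ is a classical pseudodifferential operator of order $1$ with
principal symbol $|\xi|_g$. In particular its commutator with a smooth function
has order $0$ and is bounded on $L^2$.

\begin{theorem}[{Symbol calculus, \cite[\S18.1]{Ho}, \cite[\S5]{AS}}]
\label{th:calculus}
The norm closure $\mathscr A$ of $\Psi^0$ is a $C^*$-algebra containing the
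compact operators. The principal symbol extends to a continuous unital
$*$-homomorphism $\sigma:\mathscr A\to C(S^*M,\mathscr M_{2n}(\C))$ that vanishes
on the compact operators.
\end{theorem}

\begin{theorem}[{Egorov, \cite[Chapter VIII]{Ta}}]\label{th:egorov}
Let $Y$ be a scalar classical pseudodifferential operator of order $0$ and let
$s\in\R$. Then $e^{isP}Ye^{-isP}$ is an operator of the same kind, with principal
symbol $\sigma(Y)\circ\phi_s$.
\end{theorem}

\begin{theorem}[{Smoothed local Weyl law, \cite[\S29.1]{Ho}}]\label{th:localweyl}
Let $(\varphi_k)$ be an orthonormal basis of $L^2(M)$ with
$P\varphi_k=\nu_k\varphi_k$. There are constants $c,\delta>0$, depending only on
$(M,g)$, with the following property. If $Y$ is a scalar classical
pseudodifferential operator of order $0$, and $\rho$ is a Schwartz function with
$\hat\rho$ supported in $(-\delta,\delta)$, then
\[
\lim_{\lambda\to+\infty}\lambda^{1-d}
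\sum_k\rho(\lambda-\nu_k)\langle Y\varphi_k,\varphi_k\rangle
=c\int_\R\rho(s)\,ds\int_{S^*M}\sigma(Y)\,d\mu .
\]
\end{theorem}

The last statement is the leading term of the singularity of $\Tr(e^{-isP}Y)$ at
$s=0$, described in \cite[Proposition 29.1.2]{Ho}.

\section{The speed of the geodesic flow}\label{app:speed}

In \cite{Kl} the cocycle is taken along the Hamiltonian flow of $p=|\xi|_g^2$.
The proof there (Section~3) evaluates it on $|\xi|_g=1/2$, where this flow has
speed $1$, in agreement with \eqref{eq:G}. The introduction of \cite{Kl} writes
$p^{-1}(1/2)$ instead, where the speed is $\sqrt2$. For $n=1$ the exponents do
not depend on the speed. For $n\ge2$ they can, and the following example shows
that the second normalization must be a misprint.

On $M=\R/2\pi\mathbf Z$ let
\[
a(x)=e^{x\Omega}a_0e^{-x\Omega},\qquad
a_0=\begin{pmatrix}\sqrt2&0\\0&-\sqrt2\end{pmatrix},\qquad
\Omega=\begin{pmatrix}0&-1\\1&0\end{pmatrix}.
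\]
Along $x_t=x_0\pm\kappa t$ the cocycle is
$e^{x_t\Omega}e^{-t(a_0\pm\kappa\Omega)}e^{-x_0\Omega}$, and
$(a_0\pm\kappa\Omega)^2=(2-\kappa^2)\Id_2$. Its exponents are thus $\pm1$ for
$\kappa=1$, and both vanish for $\kappa=\sqrt2$. On the other hand, for
$k\in\mathbf Z$, the operator $-\Delta-\tau^2+2i\tau a$ annihilates
$e^{ikx}e^{x\Omega}w$ for some $w\in\C^2\setminus\{0\}$ exactly when
\[
(k^2+1-\tau^2)^2+4(2\tau^2-k^2)=0 .
\]
This equation has roots $\tau=k\pm i+o(1)$ as $k\to+\infty$, which match the
exponents at speed $1$.

\end{document}
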